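\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Asymptotics of an optimal joint-location problem for Michell trusses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract:} We ask how closely a truss with $N$ freely placed joints can approach the weight of an optimal Michell structure. If a smooth part of that structure consists of two curved families of fibres, we prove that the excess weight is at least $c/N$, whatever the layout of the bars. Polygonal nets give a matching bound for cantilevers, so that the exact order for Michell's cantilever is $1/N$. For Michell's semicircular fan, where only one family is curved, we compute the least weight for every $N$; the excess is of order $1/N^2$.

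\bigskip

{\bf Math Subject Classification numbers:} 74P05, 49Q10, 41A25.

\section{Introduction}\label{sec1}

The search for the lightest system of bars carrying a given load goes back to Michell \cite{Mic}, who found a duality criterion for optimality and applied it to several examples. The optimal objects are usually not finite trusses. They are continua of curved fibres, some in tension and some in compression, which cross at right angles. Many explicit solutions are collected in \cite{Hem} and \cite{LSG}, the geometry of the fibres is studied in \cite{StrKoh}, and a formulation in terms of measures is given in \cite{BGS}. The theory is also closely related to the limit of elastic shape optimization when the amount of material tends to zero (see \cite{AIR} for a recent result).

A structure that can be built has finitely many joints, and it is natural to ask how much weight this restriction costs. Parkes \cite{Par} and Prager \cite{Pra74,Pra77,Pra78} studied the effect of the joints, and Prager introduced polygonal versions of Michell's nets which are nearly optimal. The geometry of such trusses was explored further in \cite{MBT}. In numerical work one allows all bars between the nodes of a given set \cite{DGG}, possibly moves the nodes afterwards \cite{HeGil}, and extrapolates the computed weights by a fitted power law \cite{DGT}. These methods produce good trusses, hence bounds from above. To our knowledge, no bound from below was available showing that their rate of convergence cannot be improved by an entirely different layout.

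In this paper we prescribe only the number $N$ of joints (see Section \ref{sec2}). Their positions are free, any two of them may be connected, and bars may cross without a joint. We show that the excess over Michell's value is at least of order $1/N$ as soon as both families of fibres are curved in a smooth region which the structure has to use. This is proved in Section \ref{sec3}, in any dimension. In Section \ref{sec4} we check that polygonal nets of Prager's type achieve this order for planar cantilevers. The two estimates determine the rate for the first example in Michell's paper, a force transmitted to a circular support. Section \ref{sec5} treats a fan, where one family is straight and the problem can be solved exactly.

The mechanical reason for the bound is the following. A straight bar follows a curved fibre with a relative loss proportional to the square of its length. Hence, in a nearly optimal truss, almost all the material lies very close to the joints. This alone is no obstruction, since the material could gather along a few cables with many joints each. But a cable can turn only if transversal forces act all along it. These forces are carried away by the second family, whose bars have to be short as well. The joints must therefore fill a two-dimensional region.

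Two questions are left unanswered. We determine the order of the excess for Michell's cantilever, but not its asymptotic constant. Moreover, our bound from above concerns cantilever nets: we do not prove that the order $1/N$ can be reached for every planar load.

\section{Locating joints to minimize weight}\label{sec2}

Let $\Omega\subset\R^d$ be closed and convex, and let $S\subset\Omega$ be a closed set, possibly empty, which plays the role of a rigid support. The load is a map $f:\Omega\to\R^d$, not identically zero, which vanishes on $S$ and outside a finite set. A \emph{truss} consists of a finite set $X\subset\Omega$ of joints, containing the loaded points, and of numbers $F_{xy}=F_{yx}$, for distinct $x,y\in X$, such that
\begin{equation}\label{equil}
\sum_{y\in X\setminus\{x\}}F_{xy}\,\tau_{xy}=f(x)\quad\text{for }x\in X\setminus S,\qquad \tau_{xy}=\frac{x-y}{|x-y|}.
\end{equation}
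The bar $[x,y]$ is in tension if $F_{xy}>0$ and in compression if $F_{xy}<0$. We denote by $\mu_+$ the sum of the length measures of the bars in tension, each multiplied by $|F_{xy}|$, and by $\mu_-$ the same sum for the bars in compression. We set $\mu=\mu_++\mu_-$. The \emph{weight} of the truss is
$$W=\mu(\Omega)=\sum_{\{x,y\}}|F_{xy}|\,|x-y|,$$
and the quantities to be compared are
$$V_N=\inf\left\{W\,\left|\,\sharp X\leq N\right.\right\},\qquad V=\inf_N V_N.$$

\begin{rem}
Points where two bars cross are not counted as joints. Our bounds from below therefore remain true under the more restrictive convention that every crossing is a joint.
\end{rem}

Multiplying \eqref{equil} by any field $w$ which vanishes on $X\cap S$, we obtain the identity of virtual work
\begin{equation}\label{work}
\langle f,w\rangle:=\sum_x f(x)\cdot w(x)=\sum_{\{x,y\}}F_{xy}\,(w(x)-w(y))\cdot\tau_{xy}.
\end{equation}
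Following Michell, we call $u:\Omega\to\R^d$ \emph{admissible} if $u=0$ on $S$ and
$$|(u(x)-u(y))\cdot(x-y)|\leq|x-y|^2\quad\text{for all }x,y\in\Omega.$$
By \eqref{work}, every truss then satisfies $W\geq\langle f,u\rangle$. We call $u$ \emph{optimal} if $\langle f,u\rangle=V$.

Let $u$ be admissible. An open set $U\subset\Omega$ is \emph{regular} for $u$ if it contains neither points of $S$ nor loaded points, if $u\in C^2(U)$, and if $1$ and $-1$ are simple eigenvalues of the strain $e(u)=\frac12(\nabla u+\nabla u^T)$ at every point of $U$. Locally, there are then unit eigenvectors $t$ and $\nu$ of class $C^1$, for the eigenvalues $1$ and $-1$ respectively. We set
$$\kappa_+=\nu\cdot\partial_t t,\qquad \kappa_-=t\cdot\partial_\nu\nu,$$
where $\partial_t$ and $\partial_\nu$ are directional derivatives. Up to sign, these functions do not depend on the choice of $t$ and $\nu$. In the plane they are the curvatures of the fibres in tension and in compression.

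Our main estimate is the following.

\begin{teo}\label{main}
Let $u$ be admissible, let $U$ be regular for $u$ and let $K\subset U$ be compact. There is $c>0$, depending only on $u$, $U$ and $K$, such that the following holds for every $N\geq1$ and every truss with at most $N$ joints in $U$.
\begin{enumerate}
\item If neither $\kappa_+$ nor $\kappa_-$ has a zero in $U$, then
$$W-\langle f,u\rangle\geq c\,\frac{\mu(K)^4}{W^3}\,\frac1N.$$
\item If $\kappa_+$ has no zero in $U$, then
$$W-\langle f,u\rangle\geq c\,\frac{\mu_+(K)^4}{W^3}\,\frac1{N^2}.$$
The same is true with $\kappa_-$ and $\mu_-$ in place of $\kappa_+$ and $\mu_+$.
\end{enumerate}
\end{teo}

\begin{cor}\label{rate}
In the first case of Theorem \ref{main}, suppose that $u$ is optimal and that there are $\ve_0,m_0>0$ such that $\mu(K)\geq m_0$ for every truss with $W\leq V+\ve_0$. Then $V_N-V\geq c/N$ for some $c>0$ and all $N\geq1$.
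\end{cor}
\begin{proof}
If $W>V+\ve_0$, then $W-V\geq\ve_0/N$. Otherwise Theorem \ref{main} gives $W-V\geq c\,m_0^4(V+\ve_0)^{-3}/N$.
\end{proof}

The assumption on $\mu(K)$ says that nearly optimal trusses cannot avoid $K$. We will verify it, and prove a matching bound from above, for Michell's cantilever.

\begin{teo}\label{cant}
Let $\Omega=\R^2$, let $S$ be the closed unit disc, and let the load be the force $(0,1)$ applied at the point $(R,0)$, with $R>1$. Then $V=2R\log R$ and
$$0<\liminf_{N\to\infty}N(V_N-V)\leq\limsup_{N\to\infty}N(V_N-V)\leq\frac{R}{6}\log^3R.$$
\end{teo}

The value of $V$ is Michell's. For this problem the theorem has three immediate consequences:
\begin{itemize}
\item the least number of joints needed to come within $\ve$ of Michell's weight is of order $1/\ve$;
\item if each joint is charged a price $\ve$, the least total cost $\inf_N(V_N+\ve N)$ exceeds $V$ by a quantity of order $\sqrt{\ve}$, and the best number of joints is of order $1/\sqrt{\ve}$;
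\item no method based on a finite set of nodes converges faster than the inverse of their number, even if the nodes are chosen adaptively and their positions are optimized.
\end{itemize}

\section{The estimate from below}\label{sec3}

We will obtain Theorem \ref{main} from a local inequality. Fix $x_0\in U$ and choose concentric open balls $B'\Subset B\Subset B^*\Subset U$ around it. If $B^*$ is small enough, $t$ and $\nu$ are defined near its closure and there is a $C^1$ map $\Phi=(a,b)$, from a neighbourhood of this closure to $\R^2$, such that
\begin{equation}\label{coord}
\partial_tb=0,\qquad\partial_\nu a=0,\qquad\partial_ta\geq\tfrac12,\qquad\partial_\nu b\geq\tfrac12.
\end{equation}
Indeed, we may take $b(x)=\nu(x_0)\cdot(y-x_0)$, where $y$ is the point at which the integral curve of $t$ through $x$ meets the hyperplane $x_0+t(x_0)^\perp$. The function $a$ is defined in the same way, with $t$ and $\nu$ exchanged.

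In this section the constants depend only on these data, and never on the truss. We write $D=W-\langle f,u\rangle$.

\begin{prop}\label{local}
There are $C,r_0>0$ such that, for $0<r\leq r_0$ and every truss with at most $N$ joints in $U$, where $N\geq1$, we have
\begin{align}
\mu_+(B')&\leq C\left(r\sqrt N\,W+\frac{\sqrt{WD}}{r}\right)&&\text{if }\kappa_+\kappa_-\neq0\text{ in }U,\label{two}\\
\mu_+(B')&\leq C\left(rN\,W+\frac{\sqrt{WD}}{r}\right)&&\text{if }\kappa_+\neq0\text{ in }U.\label{one}
\end{align}
\end{prop}

\begin{proof}
We use Lemmas \ref{approx} and \ref{far} below, whose proofs are independent of this one. Take $r_0\leq\min\{1,\dist(B,\partial B^*)\}$ so small that Lemma \ref{far} applies, and set $\eta=\sqrt{WD}/r$. There is nothing to prove if $\eta\geq W$. We may thus assume $\eta\leq W$, so that
\begin{equation}\label{eta}
D/r^2=\eta^2/W\leq\eta.
\end{equation}

Choose $\chi,\zeta\in C_c^\infty(B)$ with values in $[0,1]$, such that $\chi=1$ on $B'$ and $\zeta=1$ on the support of $\chi$. Let $\rho_r$ be a standard radial mollifier on $\R^2$, supported in the disc of radius $r$, and write $g_r=\rho_r*g$. We define two smooth, non-negative and compactly supported functions on $\R^2$ by
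$$P=\rho_r*\Phi_\sharp(\zeta\,\partial_ta\,\mu_+),\qquad Q=\rho_r*\Phi_\sharp(\zeta\,\partial_\nu b\,\mu_-).$$
For every bounded Borel function $g$ we then have
\begin{equation}\label{PQ}
\int gP=\int (g_r\circ\Phi)\,\zeta\,\partial_ta\,d\mu_+,\qquad\int gQ=\int (g_r\circ\Phi)\,\zeta\,\partial_\nu b\,d\mu_-.
\end{equation}

We first estimate the derivative of each of these functions along its own family of fibres. Let $g\in C_c^\infty(\R^2)$ with $|g|\leq1$, and set $\phi=\zeta\,(g_r\circ\Phi)$. Then $\|\phi\|_{C^1}\leq C/r$ and, by \eqref{coord},
$$\partial_t\phi=\partial_t\zeta\,(g_r\circ\Phi)+\zeta\,\partial_ta\,(\partial_1g_r)\circ\Phi.$$
Hence \eqref{PQ} and \eqref{eq1} give $|\int P\,\partial_1g|\leq C(W+\eta)\leq CW$. The same argument applies to $Q$, using \eqref{eq2}. Thus the $L^1$ norms of $\partial_1P$ and $\partial_2Q$ are at most $CW$. Since $P$ and $Q$ have compact support, it follows that
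\begin{equation}\label{sup}
\int_\R\sup_{s_1}P(s_1,s_2)\,ds_2\leq CW,\qquad\int_\R\sup_{s_2}Q(s_1,s_2)\,ds_1\leq CW.
\end{equation}

Next we use the joints. Let $\Lambda$ be the Lipschitz constant of $\Phi$ on $B^*$, and let $Z$ be the union of the closed discs of radius $(\Lambda+1)r$ centred at the points of $\Phi(X\cap B^*)$. There are at most $N$ such discs. The points of $B$ lying within distance $r$ of a joint contribute to $P$ and $Q$ only inside $Z$. Lemma \ref{far} and \eqref{eta} therefore yield
\begin{equation}\label{outside}
\int_{\R^2\setminus Z}P\leq C\eta\quad\text{if }\kappa_+\neq0,\qquad\int_{\R^2\setminus Z}Q\leq C\eta\quad\text{if }\kappa_-\neq0.
\end{equation}

This already proves \eqref{one}. The projection of $Z$ on the first axis has length at most $CNr$, so $\int_ZP\leq CNrW$ by \eqref{sup}. It remains to add \eqref{outside} and to observe that $\mu_+(B')\leq2\int P$.

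We now prove \eqref{two}. Set $\delta=r\sqrt N$, so that $|Z|\leq C\delta^2$, and define
$$J=\left\{s_1\in\R\,\left|\,\text{the set }\{s_2:(s_1,s_2)\in Z\}\text{ has length greater than }\delta\right.\right\}.$$
By Fubini's theorem $|J|\leq C\delta$. Let $g$ be the characteristic function of $(\R\setminus J)\times\R$. The first inequality in \eqref{sup} gives
\begin{equation}\label{bad}
\int(1-g)P\leq C\delta W.
\end{equation}
For $s_1\notin J$ the section of $Z$ has length at most $\delta$. The second inequality in \eqref{sup}, together with \eqref{outside}, thus gives
\begin{equation}\label{good}
\int gQ\leq\delta\int_\R\sup_{s_2}Q\,ds_1+\int_{\R^2\setminus Z}Q\leq C(\delta W+\eta).
\end{equation}

Finally we convert the bound \eqref{good} on the compression into a bound on the tension. Take $\phi=\chi\,(g_r\circ\Phi)$ in \eqref{eq2}; again $\|\phi\|_{C^1}\leq C/r$. The function $g_r$ depends only on the first variable, and $\partial_\nu a=0$. Hence
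$$|\partial_\nu\phi|=|\partial_\nu\chi|\,(g_r\circ\Phi)\leq C\zeta\,(g_r\circ\Phi).$$
On $B$ the function $\kappa_+$ has constant sign and is bounded away from zero. Since $\phi\geq0$, we deduce from \eqref{eq2}, \eqref{PQ} and \eqref{good} that
$$\int\chi\,(g_r\circ\Phi)\,d\mu_+\leq C\int gQ+C\eta\leq C(\delta W+\eta).$$
On the other hand, \eqref{PQ} and \eqref{bad} give
$$\int\chi\,(1-g_r\circ\Phi)\,d\mu_+\leq2\int(1-g)P\leq C\delta W.$$
The sum of the last two inequalities is \eqref{two}.
\end{proof}

In the two lemmas, $\tau$ denotes a unit vector in the direction of a bar, and integrals of functions involving $\tau$ are computed bar by bar. The misalignment of a bar at a point of $B^*$ is measured by
$$\delta_+=\min\{|\tau-t|,|\tau+t|\},\qquad\delta_-=\min\{|\tau-\nu|,|\tau+\nu|\}.$$

\begin{lem}\label{approx}
Every truss satisfies
\begin{equation}\label{align}
\int_{B^*}\delta_+^2\,d\mu_++\int_{B^*}\delta_-^2\,d\mu_-\leq CD.
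\end{equation}
Moreover, for every $\phi\in C^1_c(B)$,
\begin{align}
\left|\int\partial_t\phi\,d\mu_++\int\kappa_-\phi\,d\mu_-\right|&\leq C\|\phi\|_{C^1}\sqrt{WD},\label{eq1}\\
\left|\int\kappa_+\phi\,d\mu_++\int\partial_\nu\phi\,d\mu_-\right|&\leq C\|\phi\|_{C^1}\sqrt{WD}.\label{eq2}
\end{align}
\end{lem}

\begin{proof}
Since $u$ is admissible, $u\cdot\tau$ is a $1$-Lipschitz function along each bar. Identity \eqref{work} can thus be written
$$D=\int\big(1-\partial_\tau(u\cdot\tau)\big)\,d\mu_++\int\big(1+\partial_\tau(u\cdot\tau)\big)\,d\mu_-,$$
with non-negative integrands. In $U$ we have $\partial_\tau(u\cdot\tau)=\tau\cdot e(u)\tau$. The spectrum of $e(u)$ lies in $[-1,1]$ and the eigenvalues $\pm1$ are simple, so on $B^*$
$$1-\tau\cdot e(u)\tau\geq c\,(1-(\tau\cdot t)^2)\geq\tfrac c2\,\delta_+^2,$$
and likewise $1+\tau\cdot e(u)\tau\geq\frac c2\,\delta_-^2$. This proves \eqref{align}.

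Let $w\in C^1_c(B;\R^d)$. As $B$ meets neither the load nor the support, \eqref{work} gives
$$\int\tau\cdot\partial_\tau w\,d\mu_+-\int\tau\cdot\partial_\tau w\,d\mu_-=0.$$
We replace $\tau$ by $t$ in the first integral and by $\nu$ in the second. The integrands change by at most $2\delta_\pm\|\nabla w\|_\infty$. By the Cauchy--Schwarz inequality and \eqref{align},
$$\left|\int t\cdot\partial_tw\,d\mu_+-\int\nu\cdot\partial_\nu w\,d\mu_-\right|\leq C\|\nabla w\|_\infty\sqrt{WD}.$$
For $w=\phi t$ we have $t\cdot\partial_tw=\partial_t\phi$ and $\nu\cdot\partial_\nu w=-\kappa_-\phi$, which gives \eqref{eq1}. For $w=\phi\nu$ we have $t\cdot\partial_tw=-\kappa_+\phi$ and $\nu\cdot\partial_\nu w=\partial_\nu\phi$, which gives \eqref{eq2}.
\end{proof}

\begin{lem}\label{far}
Suppose that $\kappa_+$ has no zero in $U$. There are $C,r_0>0$ such that every truss satisfies
$$\mu_+\big(\{x\in B:\dist(x,X)>r\}\big)\leq CD/r^2\quad\text{for }0<r\leq r_0.$$
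The same holds with $\kappa_-$ and $\mu_-$.
\end{lem}

\begin{proof}
Take $r_0\leq\min\{1,\dist(B,\partial B^*)\}$. We claim that, if $r_0$ is small enough, then for every $x\in B$ and every unit vector $\tau$
\begin{equation}\label{cube}
\int_{-r}^r\delta_+(x+s\tau)^2\,ds\geq cr^3.
\end{equation}
Consider the function $y(s)=\tau\cdot\nu(x+s\tau)$. Since $\nu\perp t$, we have $|y|\leq\delta_+$. Moreover $y'=\tau\cdot\partial_\tau\nu$ is quadratic in $\tau$ and $t\cdot\partial_t\nu=-\kappa_+$, so that $|y'+\kappa_+|\leq C\delta_+$.

Let $k=\inf_{B^*}|\kappa_+|>0$ and choose $\delta_0>0$ with $C\delta_0\leq k/2$. Take $r_0$ so small that $\delta_+$ oscillates by at most $\delta_0/2$ on each of the segments under consideration. If $\delta_+\geq\delta_0/2$ on the whole segment, \eqref{cube} is clear. Otherwise $\delta_+\leq\delta_0$ on the whole segment. Then $y'$ has constant sign and $|y'|\geq k/2$, whence $\int_{-r}^ry^2\,ds\geq k^2r^3/6$. This proves the claim.

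Now let $\Gamma$ be a bar in tension, and let $\Gamma_r$ be the set of points of $\Gamma\cap B$ at distance greater than $r$ from $X$. For $x\in\Gamma_r$ the segment in \eqref{cube} is contained in $\Gamma\cap B^*$. Integrating \eqref{cube} over $\Gamma_r$, we get
$$cr^3\,\mathrm{length}(\Gamma_r)\leq2r\int_{\Gamma\cap B^*}\delta_+^2\,ds.$$
We multiply by the force in $\Gamma$, sum over the bars and use \eqref{align}. The proof for $\mu_-$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Changing the signs of $u$, of $f$ and of all the forces exchanges tension and compression. So Proposition \ref{local} holds for $\mu_-$ too. In the first case we cover $K$ by finitely many balls $B'$ and obtain
$$m:=\mu(K)\leq C\left(r\sqrt N\,W+\frac{\sqrt{WD}}r\right)\quad\text{for }0<r\leq r_0.$$
We may assume that $m>0$ and $2Cr_0\geq1$. Since $m\leq W$, the value $r=m/(2CW\sqrt N)$ is then allowed. It gives $\sqrt{WD}\geq mr/(2C)$, that is
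$$D\geq\frac{m^4}{16\,C^4\,W^3N}.$$
In the second case we argue in the same way from \eqref{one}, with $m=\mu_+(K)$ and with $N$ in place of $\sqrt N$.
\end{proof}

\section{Cantilever nets and the estimate from above}\label{sec4}

In this section $d=2$, we identify $\R^2$ with $\C$, and the load is a single force $f$ whose argument belongs to $[\pi/4,3\pi/4]$. We use the classical parametrization of a net of fibres by its angles of turning (see \cite{Hem,StrKoh}).

Let $T\subset[0,+\infty)^2$ be a compact set containing the origin, such that $(\alpha,\beta)\in T$ implies $[0,\alpha]\times[0,\beta]\subset T$. Given an admissible field $u$, a \emph{cantilever net} for $u$ is a $C^1$ map $z:T\to\Omega$ with the following properties.
\begin{enumerate}
\item The load is applied at $z(0,0)$ and, for some positive functions $A$ and $B$,
$$\partial_\alpha z=-Ae^{i(\alpha-\beta-\pi/4)},\qquad\partial_\beta z=-Be^{i(\alpha-\beta+\pi/4)}.$$
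\item There is a real Lipschitz function $\omega$ on $T$ such that $du=(-1+i\omega)\,dz$ along the $\alpha$-lines and $du=(1+i\omega)\,dz$ along the $\beta$-lines.
\item Every line, followed as its parameter increases, either ends in $S$ or reaches $S$ when prolonged along its final tangent. On the prolongation, the relation in the second property holds with the final value of $\omega$.
\end{enumerate}
The prolongations allow for straight fibres converging to a pin.

Replacing the arcs of a net by chords is the kind of discretization studied by Prager \cite{Pra74,Pra77,Pra78}. We need a bound on its weight.

\begin{prop}\label{upper}
If an admissible field $u$ has a cantilever net, then $u$ is optimal and $V_N-V\leq C/N$ for all large $N$.
\end{prop}

\begin{proof}
Fix $0<h\leq1/2$ and call nodes the points $z(jh,kh)$ with $j,k$ integers and $(jh,kh)\in T$. From each node not in $S$ we draw two outgoing bars, one for each of the two lines through it. Such a bar ends at the next node of its line or, if there is none, at the point where the prolonged line reaches $S$. The number of joints is at most $Ch^{-2}$. If some points or bars coincide, we treat them as distinct and superpose the forces at the end. This preserves equilibrium and does not increase the weight.

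We define the forces by induction on $j+k$, so that the $\beta$-bars are in tension and the $\alpha$-bars in compression, zero forces being allowed. Consider a node not in $S$, other than the loaded one, with parameters $(\alpha,\beta)$. Let $G^+\geq0$ and $G^-\geq0$ be the tension and the compression in its incoming bars, equal to zero if a bar is absent. Let $F^+$ and $F^-$ be the same quantities for its outgoing bars.

The direction of a chord lies between the extreme tangent directions of its arc. After multiplication by $e^{-i(\alpha-\beta)}$, condition \eqref{equil} therefore reads
$$F^+e^{i(\pi/4-\ve_1)}+F^-e^{i(3\pi/4+\ve_2)}=G^+e^{i(\pi/4+\ve_3)}+G^-e^{i(3\pi/4-\ve_4)},$$
with $\ve_1,\dots,\ve_4\in[0,h]$. The two directions on the left span a convex cone of opening less than $\pi$, which contains the right-hand side. Hence there is a unique solution, and $F^\pm\geq0$. At the loaded node the right-hand side is $f$, which lies in the same cone. No condition is required at the joints in $S$, so we have built a truss.

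Let $[x,y]$ be one of its bars and $\Gamma$ the corresponding arc, oriented from $y$ to $x$. Along $\Gamma$ the tangent makes an angle at most $h$ with $\tau_{xy}$, and $\omega$ differs from a constant $\omega_0$ by at most $Ch$. In particular, the length of $\Gamma$ is at most $|x-y|/\cos h$. We have
$$u(x)-u(y)=(\pm1+i\omega_0)(x-y)+i\int_\Gamma(\omega-\omega_0)\,dz,$$
with the sign $+$ for $\beta$-bars. The vector $i(x-y)$ is orthogonal to $\tau_{xy}$, and the component of $i\,dz$ along $\tau_{xy}$ is at most $h|dz|$ in absolute value. Consequently
$$\pm(u(x)-u(y))\cdot\tau_{xy}\geq(1-Ch^2)\,|x-y|.$$
The sign here is that of the force, so \eqref{work} gives $\langle f,u\rangle\geq(1-Ch^2)W$. Since $W\geq V\geq\langle f,u\rangle$, letting $h\to0$ shows that $u$ is optimal. Choosing $h$ of order $N^{-1/2}$ gives the estimate.
\end{proof}

We can now put together the two bounds.

\begin{proof}[Proof of Theorem \ref{cant}]
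Michell's field for this problem is
$$u(z)=2iz\log|z|\quad\text{for }|z|\geq1,\qquad u(z)=0\quad\text{for }|z|\leq1.$$
If $|z|>1$ and $\tau=e^{i\psi}z/|z|$, then $\tau\cdot e(u)\tau=\sin2\psi$. Since $u$ is locally Lipschitz and a segment meets the unit circle in at most two points, $u$ is admissible. Set $L=\log R$ and
$$T=\{\alpha,\beta\geq0,\ \alpha+\beta\leq L\},\qquad z(\alpha,\beta)=Re^{-(\alpha+\beta)+i(\alpha-\beta)}.$$
Differentiation shows that this is a cantilever net, with $A=B=\sqrt2\,|z|$ and $\omega=1+2\log|z|$; all its lines end on the unit circle. By Proposition \ref{upper}, $u$ is optimal and $V=\langle f,u\rangle=2RL$.

The annulus $U=\{1<|z|<R\}$ is regular for $u$. The fibres are logarithmic spirals, with $|\kappa_\pm|=1/(\sqrt2\,|z|)$. Take $1<r_1<r_2<R$ and $K=\{r_1\leq|z|\leq r_2\}$. Let $w(z)=iz\,\xi(|z|)$, where $\xi$ is smooth, vanishes on $[0,r_1]$ and equals $1$ on $[r_2,+\infty)$. The strain of $w$ is bounded and vanishes outside $K$. By \eqref{work}, every truss satisfies
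$$R=\langle f,w\rangle\leq\|e(w)\|_\infty\,\mu(K).$$
Corollary \ref{rate} now gives $\liminf_NN(V_N-V)>0$.

For the last inequality we compute the weight of the truss of Proposition \ref{upper} with $h=L/n$ and $n$ large. It has at most $(n+1)(n+2)/2$ joints. Put $q=e^{-h+ih}$. The nodes with $j+k=l$ lie on the circle of radius $R_l=Re^{-lh}$. For $l<n$, such a node $z$ is joined to $zq$ by a bar in compression and to $z\bar q$ by a bar in tension. All these bars have length $R_l|1-q|$. Let $\Sigma_l$ be the sum of the absolute values of their forces.

We apply \eqref{work} to the field equal to $iz$ at the nodes with $j+k\leq l$ and to zero at the others. Only the bars just described contribute, and all with the same sign. We find
$$R=\Sigma_l\,\frac{R_l\,e^{-h}\sin h}{|1-q|}.$$
As $|1-q|^2=2e^{-h}(\cosh h-\cos h)$, the total weight is
$$\sum_{l=0}^{n-1}\Sigma_lR_l|1-q|=2nR\,\frac{\cosh h-\cos h}{\sin h}=2RL+\frac{RL^3}{3n^2}+O(n^{-4}).$$
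Given $N$, we take the largest $n$ with $(n+1)(n+2)/2\leq N$. Then $n^2/N\to2$, and $\limsup_NN(V_N-V)\leq RL^3/6$.
\end{proof}

It is natural to expect that $N(V_N-V)$ has a limit. We do not claim that the constant $RL^3/6$ is the right one, since the spacing of the lines could be varied, and lines could merge, without changing the order of the excess.

\section{The case of a fan}\label{sec5}

When one of the two families is straight, the problem is essentially one-dimensional. We consider another example from \cite{Mic}. Here $\Omega$ is the closed upper half-plane of $\C$, $S=\emptyset$, and
$$f(0)=-2i,\qquad f(1)=f(-1)=i.$$
The optimal continuum is a semicircular arch in compression with radial spokes in tension, and the polygonal fan is its obvious discrete version. The next theorem shows that no other layout with the same number of joints is lighter. The idea is to adapt Michell's field to the joints of the competitor.

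\begin{teo}\label{fan}
For every $N\geq4$,
$$V_N=4(N-2)\tan\frac{\pi}{2(N-2)}.$$
In particular $V=2\pi$ and $N^2(V_N-V)\to\pi^3/6$.
\end{teo}

\begin{proof}
Set $n=N-2$ and $\gamma=\pi/(2n)$. Take as joints the origin and the points $e^{2ij\gamma}$, for $0\leq j\leq n$. Give the $n$ chords between consecutive points the force $-1/\cos\gamma$, the two horizontal spokes the force $\tan\gamma$, and the other spokes the force $2\tan\gamma$. Condition \eqref{equil} is immediate at the joints on the circle. It then holds at the origin as well, because the load has zero resultant. The chords and the spokes each have total weight $2n\tan\gamma$, so $V_N\leq4n\tan\gamma$.

Conversely, consider any truss with at most $N$ joints. Let $0=\theta_0<\dots<\theta_p=\pi$ be the arguments of its joints other than the origin. Then $p\leq n$. Also $p\geq2$, since horizontal bars cannot carry the load. Set $\gamma_j=(\theta_j-\theta_{j-1})/2\in(0,\pi/2)$. On the rays with these arguments we define
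$$w(re^{i\theta_j})=(1+ic_j)\,re^{i\theta_j},\qquad c_0=0,\quad c_j=c_{j-1}-4\tan\gamma_j.$$
For two points $x,y$ on the same ray, $(w(x)-w(y))\cdot(x-y)=|x-y|^2$. For $x=re^{i\theta_j}$ and $y=se^{i\theta_{j-1}}$ we compute
\begin{align*}
|x-y|^2&=(r-s)^2+4rs\sin^2\gamma_j,\\
(w(x)-w(y))\cdot(x-y)&=|x-y|^2+(c_j-c_{j-1})\,rs\sin2\gamma_j\\
&=(r-s)^2-4rs\sin^2\gamma_j.
\end{align*}
In both cases $|(w(x)-w(y))\cdot\tau_{xy}|\leq|x-y|$. Every bar splits into finitely many segments whose endpoints lie on one ray or on two consecutive rays. Adding the inequalities for these segments, we see that the same bound holds for the whole bar. By \eqref{work} and the convexity of the tangent,
$$W\geq\langle f,w\rangle=c_0-c_p=4\sum_{j=1}^p\tan\gamma_j\geq4p\tan\frac{\pi}{2p}\geq4n\tan\frac{\pi}{2n}.\qedhere$$
\end{proof}

The field $u(re^{i\theta})=(1-2i\theta)\,re^{i\theta}$ is admissible for this problem, since its strain is $1$ in the radial direction and $-1$ in the angular one, and $\langle f,u\rangle=2\pi$. The open upper half-plane is regular for $u$, with $\kappa_+=0$ and $|\kappa_-|=1/r$. For the polygonal fans, $\mu_-(K)$ is bounded away from zero when $K$ is a small closed disc centred at $i$. Theorem \ref{fan} thus shows that the exponent in the second part of Theorem \ref{main} cannot be improved, just as Theorem \ref{cant} does for the first part.

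\end{document}
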